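\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\gap}{gap}

\title{The connected graph with minimum adjacency spectral gap\\ for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral gap of a graph is the difference between its two largest adjacency eigenvalues. A double kite consists of two cliques of equal order joined by a path. Stani\'c (2013) conjectured that the connected graphs of a given order $n$ with minimum spectral gap are double kites, and checked this for $n\leq 10$. Liu, Tait and Wang recently proved the conjecture for sufficiently large $n$. We prove it for all $n\geq 11$, which settles it completely. We also show that the extremal graph is unique for every $n$, and we determine the reciprocal of the minimum gap up to an additive error of $(n-5)/3$.
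\par\vspace{2mm}
\noindent{\bfseries Keywords:} adjacency eigenvalues; spectral gap; extremal graph; double kite
\par\vspace{2mm}
\noindent{\bfseries AMS Classification:} 05C35; 05C50; 15A18
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a simple graph of order $n$, and let $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ be the eigenvalues of its adjacency matrix $A(G)$. The \emph{spectral gap} $\gap(G):=\lambda_1(G)-\lambda_2(G)$ is positive whenever $G$ is connected. We write $\gamma_n$ for its minimum over the connected graphs of order $n$.

For regular graphs the spectral gap equals the algebraic connectivity, and its minimum has been studied in small degrees. The cubic minimizers were found by Guiduli \cite{Guiduli} and by Brand, Guiduli and Imrich \cite{BGI}. The quartic case was treated by Abdi, Ghorbani and Imrich \cite{AGI} and by Abdi and Ghorbani \cite{AG}. For the normalized Laplacian of an arbitrary connected graph, Aksoy, Chung, Tait and Tobin \cite{ACTT} showed that the least possible gap is $(1+o(1))54/n^3$. These minima are all polynomial in $1/n$, whereas $\gamma_n$ is superexponentially small.

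For $r\geq2$ and $s\geq0$, the \emph{double kite} $DK(r,s)$ consists of a path $w_0w_1\cdots w_{s+1}$ and two disjoint copies of $K_r$, one meeting the path only in $w_0$ and the other only in $w_{s+1}$. Its order is $2r+s\geq4$. The following conjecture is due to Stani\'c; see also \cite{ACTT} and \cite[Conjecture 18]{LN}.

\begin{conjecture}[\cite{Stanic}]\label{conj}
Every connected graph of order $n\geq4$ with spectral gap $\gamma_n$ is a double kite.
\end{conjecture}

Stani\'c \cite{Stanic} verified Conjecture \ref{conj} by computer for $n\leq10$. Liu, Tait and Wang \cite{LTW} proved it for sufficiently large $n$, without an explicit threshold. They also located the order of the cliques up to an error of $O(\sqrt{n/\log n})$, and showed that $\gamma_n\leq\exp\{-n\log n+n\log\log n+O(n)\}$. The analogous conjecture for trees \cite{JKS} was proved for $n\geq200$ by Cai, Chen and Zhang \cite{CCZ}. They mention a conference announcement by Hou on both problems, which specifies no theorem or threshold.

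In this paper we prove the whole of Conjecture \ref{conj}, together with uniqueness.

\begin{theorem}\label{thm:main}
For every $n\geq4$ there is, up to isomorphism, exactly one connected graph of order $n$ with minimum spectral gap, and this graph is a double kite.
\end{theorem}

For $n\leq10$ we rely on Stani\'c's verification. For $n\geq11$ the proof involves no enumeration of graphs, and its numerical steps are evaluations of a few explicit expressions.

The proof also gives the value of the minimum. For $r\geq4$, let $\sigma_r$ be the positive root of $\sigma^2=(r-2)(\sigma+1)$, and put
\begin{equation}\label{eq:er}
c(\sigma):=\frac{\sigma^6(\sigma+2)}{2(\sigma^2-1)^2(\sigma^2+\sigma+1)},\qquad
e_r:=c(\sigma_r)\,\sigma_r^{\,n-2r},\qquad
e^*:=\max_{4\leq r\leq n/2}e_r.
\end{equation}

\begin{theorem}\label{thm:value}
Let $n\geq11$, and let $DK(r,n-2r)$ have spectral gap $\gamma_n$. Then $r\geq4$,
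\[
\Big|\frac1{\gamma_n}-e^*\Big|\leq\frac{n-5}{3},\qquad\text{and}\qquad e_r\geq e^*-\frac{2(n-5)}3.
\]
The last inequality holds for only one value of $r$ in $[4,n/2]$, or for two consecutive values. It implies $n=2r(\log r+1)+O(\log r)$, which determines $r$ up to $O(1)$.
\end{theorem}

The proof in \cite{LTW} finds a rough structure and improves it by successive replacements. We keep the first step of that proof and then bound the gap directly, in terms of $n$ and $\lambda_2$. Here is an outline, in which $G$ is an extremal graph.

1. Compute the gap of a double kite. Its reciprocal is $e_r+O(n)$ (Corollary \ref{cor:DK}).

2. Split $G$ at a cut edge. As in \cite{LTW}, a $\lambda_2$-eigenvector is nonnegative on one side of some cut edge and nonpositive on the other (Lemma \ref{lem:cut}).

3. Bound the norm of the eigenvector on each side. We order the vertices by distance from the cut edge, control the last $m$ of them by the Rayleigh principle, and control the others by a recurrence (Lemma \ref{lem:norm}). The bound improves by a constant factor when the side is not a kite (Corollary \ref{cor:norm}).

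4. Turn this into an upper bound on $1/\gap(G)$ by means of a test vector (Proposition \ref{prop:gap}).

5. Compare with the double kites. The bound is log-convex in a suitable parameter, and its main term equals $e_r$ at $\sigma_r$. Convexity and the constant factor of step 3 together force both sides to be kites with the same clique (Theorem \ref{thm:DK}).

6. Exclude a tie between two double kites, using the algebraic conjugates of their eigenvalues (Proposition \ref{prop:unique}).

\section{Preliminaries}

This section fixes notation and collects some elementary facts. From now on $n\geq11$, unless we say otherwise, and $\nu:=2^{11-n}$.

\subsection{Definitions and notation}

For a vector $\bm y$ indexed by $V(G)$ and a set $S\subseteq V(G)$, we write $y(v)$ for the entry at $v$ and $\bm y_S$ for the vector that agrees with $\bm y$ on $S$ and vanishes elsewhere. An \emph{$r$-kite rooted at $u$} is a copy of $K_r$ with a pendant path whose free end is $u$. The path may have length zero, in which case $u$ lies in the clique.

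For $\sigma>1$, define
\[
t=t(\sigma):=\sigma+\sigma^{-1},\qquad
g=g(\sigma):=\frac{\sigma^2}{\sigma^2-1}=\sum_{j\geq0}\sigma^{-2j},\qquad
L=L(\sigma):=\frac1{1-\sigma^{-4}}+\frac{\sigma^{-6}}{1-\sigma^{-6}}.
\]
Note that $\sigma-\sigma^{-1}=\sigma/g$, and that $g$ and $L$ are decreasing. For an integer $m\geq3$ and $t>m-1$, define
\begin{equation}\label{eq:Em}
E_m(\sigma):=\frac g2\,\sigma^{n-2m-2}\Big(g+\frac{\sigma}{t-m+1}\Big).
\end{equation}
We shall use the values
\[
\begin{array}{c|cccc}
r&4&5&6&7\\ \hline
\sigma_r&2.73205&3.79129&4.82843&5.85410\\
c(\sigma_r)&2.10313&2.50865&2.98167&3.47222
\end{array}
\]
which are rounded to five decimals. In particular,
\begin{equation}\label{eq:e4}
e^*\geq e_4>42.88\,\sigma_4^{\,n-11}\geq42.88/\nu.
\end{equation}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:constants}
Let $r\geq4$.
\begin{enumerate}
\item[$(1)$] We have $\sigma_r=r-1-1/(\sigma_r+1)$ and $\sigma_{r+1}>\sigma_r+1$. The ratio $\sigma_{r+1}/\sigma_r$ decreases with $r$.
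\item[$(2)$] On $[\sigma_4,\infty)$, the function $c(\sigma)$ increases and $c(\sigma)/\sigma$ decreases.
\item[$(3)$] We have $E_{r-1}(\sigma_r)=e_r$, and every $r$-kite has spectral radius less than $t(\sigma_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation for $\sigma_r$ reads $r=\sigma_r+1+1/(\sigma_r+1)$. The right-hand side is a convex increasing function of $\sigma_r$ with derivative less than $1$. Hence $\sigma_r$ is a concave function of $r$ with derivative greater than $1$.

(2) We have
\[
\frac{\sigma c'(\sigma)}{c(\sigma)}=\frac{\sigma}{\sigma+2}+\frac{\sigma+2}{\sigma^2+\sigma+1}-\frac4{\sigma^2-1}.
\]
For $\sigma\geq\sigma_4$, the middle term lies between $1/\sigma$ and $2/(\sigma+2)$. So the sum of the first two terms is in $[0.78,1]$, while $0<4/(\sigma^2-1)<0.62$.

(3) At $\sigma=\sigma_r$ we have $t-r+2=(r-1)/\sigma$ and $r-1=(\sigma^2+\sigma+1)/(\sigma+1)$. Substitution in \eqref{eq:Em} gives the identity. In an $r$-kite, assign $\sigma^{-j}$ to the path vertex at distance $j\geq0$ from the clique, and $\sigma/(r-1)$ to the other $r-1$ clique vertices. The resulting positive vector satisfies $A\bm z\leq t\bm z$, with strict inequality at the root.
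\end{proof}

We call a positive function of $\sigma$ \emph{log-convex} if its logarithm is a convex function of $\log\sigma$. This property is preserved by sums and products.

\begin{lemma}\label{lem:convex}
The functions $g$, $L$ and $E_m$ $(m\geq3)$ are log-convex.
\end{lemma}

\begin{proof}
Both $g$ and $L$ are sums of powers of $\sigma$ with nonnegative coefficients. The second derivative of $\log(t-m+1)$ with respect to $\log\sigma$ is $(4-(m-1)t)/(t-m+1)^2<0$, so $1/(t-m+1)$ is log-convex as well.
\end{proof}

\begin{lemma}\label{lem:noncomplete}
A graph of order $r\geq4$ that is not complete has spectral radius at most $r-1-2/(r+1)$.
\end{lemma}

\begin{proof}
The spectral radius $\mu$ of $K_r$ minus an edge satisfies $\mu^2=(r-3)\mu+2(r-2)$. Equivalently, $(r-1-\mu)(\mu+2)=2$, and $\mu+2\leq r+1$.
\end{proof}

\section{Eigenvalues of double-kite graphs}\label{sec:DK}

Let $4\leq r\leq n/2$, and put $s:=n-2r$, $k:=r-2$ and $\Gamma_r:=\gap(DK(r,s))$. The equations for the two largest eigenvalues of $DK(r,s)$ go back to \cite{Stanic}; see also \cite[Section 3]{LTW}. We write them in a form that gives a sharp estimate for $\Gamma_r$.

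\subsection{The eigenvalue equations}

\begin{lemma}\label{lem:small}
All eigenvalues of $DK(r,s)$ except the two largest lie in $(-2,2]$.
\end{lemma}

\begin{proof}
The graph is the line graph of a tree. The incidence matrix $B$ of this tree has independent columns, so $A+2I=B^\top B$ is positive definite. Next, subtract from $A$ the all-ones blocks on the two cliques. These form a matrix of rank two, and the remaining matrix has absolute row sums at most $2$. Hence $\lambda_3\leq2$.
\end{proof}

For a complex number $\sigma\neq0$ and a choice of sign, put $z_j:=\sigma^{-j}\pm\sigma^{j-s-1}$. Let $\bm z^\pm(\sigma)$ have entry $z_j$ at $w_j$, entry $z_{-1}/(k+1)$ at the other vertices of the first clique, and entry $z_{s+2}/(k+1)$ at the other vertices of the second. Under the reflection of the double kite, $\bm z^+(\sigma)$ is symmetric and $\bm z^-(\sigma)$ is antisymmetric. The eigenvalue equation for $\sigma+\sigma^{-1}$ holds at every $w_j$. At the remaining vertices it reads $(\sigma+\sigma^{-1}-k)z_{-1}=(k+1)z_0$, that is,
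\begin{equation}\label{eq:DK}
\sigma^{s+3}(\sigma^2-k\sigma-k)=\pm(k\sigma^2+k\sigma-1).
\end{equation}

\subsection{The gap of double-kite graphs}

\begin{lemma}\label{lem:DK}
The two largest eigenvalues of $DK(r,s)$ exceed $2$, and their eigenvectors are symmetric and antisymmetric, respectively. With $\varepsilon_r:=(s+3)\sigma_r^{-s-2}$, we have
\[
|e_r\Gamma_r-1|\leq\varepsilon_r<0.13.
\]
\end{lemma}

\begin{proof}
Write $\rho:=\sigma_r$ and $\varepsilon:=\varepsilon_r$. The quantity $(s+3)\sigma_r^{-s-2}$ decreases in both $r$ and $s$. Since $2r+s\geq11$, the bound $\varepsilon<0.13$ follows from the cases $(r,s)=(4,3),(5,1),(6,0)$.

The second root of $\sigma^2-k\sigma-k$ is $-\rho/(\rho+1)$. So \eqref{eq:DK} becomes $\sigma-\rho=\pm\omega(\sigma)$, where
\[
\omega(\sigma):=\frac{k\sigma^2+k\sigma-1}{\sigma^{s+3}\big(\sigma+\rho/(\rho+1)\big)}.
\]
For $\sigma>1$, logarithmic differentiation gives $s+1<-\sigma\omega'/\omega<s+3$. Thus $\omega$ decreases and $\sigma^{s+3}\omega$ increases. Moreover,
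\[
\omega_0:=\omega(\rho)=\frac{(\rho^3-1)(\rho+1)}{\rho^{s+4}(\rho+2)}<\rho^{-s-1},\qquad
\frac{(s+3)\omega_0}{\rho}<\varepsilon,\qquad
2\omega_0(1-\rho^{-2})=\frac1{e_r}.
\]

The equation with the plus sign has a root $\sigma_+\in(\rho,\rho+\omega_0)$, and Bernoulli's inequality gives $(1-\varepsilon)\omega_0\leq\omega(\sigma_+)\leq\omega_0$. Put $\rho_0:=\rho-\frac32\omega_0>2$. Then $\omega(\rho_0)\leq\omega_0/(1-\frac32\varepsilon)<\frac32\omega_0$. Hence the equation with the minus sign has a root $\sigma_-\in(\rho_0,\rho)$, and $\omega_0\leq\omega(\sigma_-)\leq\omega_0/(1-\frac32\varepsilon)$. By Lemma \ref{lem:small}, $t(\sigma_+)$ and $t(\sigma_-)$ are the two largest eigenvalues. Therefore
\[
e_r\Gamma_r=\frac{\omega(\sigma_+)+\omega(\sigma_-)}{2\omega_0}\cdot\frac{1-(\sigma_+\sigma_-)^{-1}}{1-\rho^{-2}}.
\]
The first factor lies in $[1-\varepsilon/2,1+\varepsilon]$. We have $\sigma_++\sigma_-\leq2\rho$ and $\rho_0\geq(1-\varepsilon/2)\rho$, so $(1-\varepsilon/2)\rho^2\leq\sigma_+\sigma_-\leq\rho^2$. Hence the second factor lies in $[1-\varepsilon/2,1]$.
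\end{proof}

\begin{corollary}\label{cor:DK}
We have $|1/\Gamma_r-e_r|\leq(n-5)/3$ for $4\leq r\leq n/2$, and
\begin{equation}\label{eq:target}
\gamma_ne^*\leq1+0.04\nu.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:constants}(2), $\varepsilon_re_r=(s+3)c(\sigma_r)/\sigma_r^2\leq0.282(n-5)$. Thus $|1/\Gamma_r-e_r|\leq\varepsilon_re_r/0.87\leq(n-5)/3$. If $e_r=e^*$, then \eqref{eq:e4} gives $\varepsilon_r\leq0.282(n-5)/e_4\leq0.04\nu$, and \eqref{eq:target} follows from $\gamma_n\leq\Gamma_r$.
\end{proof}

\section{The properties of extremal graphs}

In this section and the next, $G$ is a connected graph of order $n$ with $\gap(G)=\gamma_n$. We write $A:=A(G)$, $\lambda_i:=\lambda_i(G)$ and $Q(\bm f):=\bm f^\top(A-\lambda_2I)\bm f$. The path has the least spectral radius among connected graphs of order $n$ \cite{CS}. So \eqref{eq:e4} and \eqref{eq:target} give
\begin{equation}\label{eq:1.9}
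\lambda_2\geq2\cos\frac{\pi}{12}-\frac1{41}>1.9.
\end{equation}

\subsection{A cut edge}

The next lemma combines the edge-deletion argument of \cite[Lemma 4.2]{LTW} with the minimal-support argument of van der Holst \cite{Holst}.

\begin{lemma}\label{lem:cut}
There are a $\lambda_2$-eigenvector $\bm y$ and a cut edge $u_1u_2$ with the following property. If $H_i$ is the component of $G-u_1u_2$ containing $u_i$, then $\bm y\geq0$ on $H_1$, $\bm y\leq0$ on $H_2$, and $y(u_1)>0$. Moreover, $\lambda_1(H_i)\geq\lambda_2$ for $i=1,2$.
\end{lemma}

\begin{proof}
Choose $\bm y$ with minimal support, and let $P$ and $N$ be the sets on which it is positive and negative. Both are nonempty, as $\bm y$ is orthogonal to the Perron vector $\bm x$.

If $C$ is the vertex set of a component of $G[P]$, then $Q(\bm y_C)=-\sum y(u)y(v)\geq0$, where the sum is over the edges $uv$ leaving $C$. Suppose that there is a second component $C'$. Some nonzero combination $\bm f$ of $\bm y_C$ and $\bm y_{C'}$ is orthogonal to $\bm x$, and $Q(\bm f)\geq0$ because no edge joins $C$ to $C'$. Then $\bm f$ is a $\lambda_2$-eigenvector with smaller support, a contradiction. So $G[P]$ is connected, and likewise $G[N]$.

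Let $u_1u_2$ be the first edge of a shortest path from $P$ to $N$, so that $y(u_1)>0\geq y(u_2)$. Put $\bm y_1:=\bm y_P$, $\bm y_2:=-\bm y_N$ and $p:=\bm y_1^\top A\bm y_2$. Note that $p\geq p':=y(u_1)|y(u_2)|\geq0$. Since $(A-\lambda_2I)\bm y_1=(A-\lambda_2I)\bm y_2$, we have $Q(\alpha\bm y_1+\beta\bm y_2)=p(\alpha+\beta)^2$. Deleting $u_1u_2$ changes this form to $p(\alpha+\beta)^2-2p'\alpha\beta$, which is still nonnegative. Hence $\lambda_2(G-u_1u_2)\geq\lambda_2$, while $\lambda_1(G-u_1u_2)<\lambda_1$. By the minimality of $G$, the graph $G-u_1u_2$ is disconnected.

The connectedness of $G[P]$ and $G[N]$ now gives $P\subseteq V(H_1)$ and $N\subseteq V(H_2)$. Finally, $Q(\bm y_i)\geq0$ gives $\lambda_1(H_i)\geq\lambda_2$.
\end{proof}

We keep the notation $\bm y_1,\bm y_2$, and put $h_i:=|V(H_i)|$ and $a_i:=|y(u_i)|$. By \eqref{eq:1.9}, $h_i\geq3$. For the rest of this section, fix any $\sigma>1$ with $t=t(\sigma)\geq\lambda_2$. Define the positive numbers
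\[
b_1:=g(a_1+a_2/\sigma),\qquad b_2:=g(a_2+a_1/\sigma),
\]
so that $a_1=b_1-b_2/\sigma$ and $a_2=b_2-b_1/\sigma$. The quantities to be estimated are
\[
U_i:=\|\bm y_i\|^2+gb_i^2-a_i^2,\qquad X_i:=\frac g2\,\sigma^{n-2h_i}\,\frac{U_i}{b_i^2}.
\]

\subsection{The norm of the eigenvector on one side}

We state the next two lemmas for $H_1$. Their proofs do not use $a_1>0$, so they hold for $H_2$ with $-\bm y$ in place of $\bm y$.

List $V(H_1)$ as $v_0=u_1,v_1,\ldots,v_{h_1-1}$ in order of distance from $u_1$, and list vertices at equal distance in nondecreasing order of $\bm y$. Let $d_j\leq j$ be the distance from $u_1$ to $v_j$. For each $v\neq u_1$, choose as its \emph{parent} a neighbor $v^-$ closer to $u_1$, and set $u_1^-:=u_2$. Put
\[
\phi(v):=y(v)-y(v^-)/\sigma.
\]
The first lemma is a version of the estimate along shortest paths used by Cioab\u a and Gregory \cite{CG} and by Tait and Tobin \cite{TT} for the Perron vector.

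\begin{lemma}\label{lem:growth}
If $v\in V(H_1)$ has distance $d$ from $u_1$, then
\[
g\phi(v)\leq b_1\sigma^d\qquad\text{and}\qquad y(v)\leq b_1\sigma^d-b_2\sigma^{-d-1}.
\]
If another vertex $v'\in V(H_1)$ has the same parent as $v$ and $y(v)\leq y(v')$, then $g\phi(v)$ and $y(v)$ are both at most $b_1\sigma^d/2$.
\end{lemma}

\begin{proof}
For $d=0$ both inequalities are equalities. Let $d\geq1$ and $w:=v^-$, and let $Y$ be the sum of $\bm y$ over the vertices of $H_1$ with parent $w$. The eigenvalue equation at $w$ gives $Y+y(w^-)\leq t\,y(w)$. So, by induction,
\[
Y-y(w)/\sigma\leq\sigma\phi(w)\leq b_1\sigma^d/g.
\]
Since $y(v)\leq Y$, this proves the first inequality. The second follows by induction from $y(v)=\phi(v)+y(w)/\sigma$ and $1/g+\sigma^{-2}=1$. If $v'$ exists, then $2y(v)\leq Y$. Hence $2\phi(v)\leq b_1\sigma^d/g$ and $2y(v)\leq b_1\sigma^d/g+b_1\sigma^{d-2}=b_1\sigma^d$.
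\end{proof}

\begin{lemma}\label{lem:norm}
Let $1\leq m<h_1$ and $k:=h_1-m-1$, and let $T:=\{v_{k+1},\ldots,v_{h_1-1}\}$ consist of the last $m$ vertices. If $\lambda_1(G[T])\leq\mu<\lambda_2$, then
\begin{equation}\label{eq:norm}
X_1\leq\frac g2\,\sigma^{n-2m-2}\Big(g+\frac{\sigma}{\lambda_2-\mu}\Big).
\end{equation}
If moreover $\sigma\geq2$ and $d_{k+1}\leq k$, then the right-hand side may be multiplied by $\frac14+\frac34\sigma^{-2}$.
\end{lemma}

\begin{proof}
Let $S:=\{v_0,\ldots,v_k\}$. For $1\leq j\leq k$, put $M_j:=\max\{y(v_j),g\phi(v_j)\}$, so that $M_j\leq b_1\sigma^{d_j}\leq b_1\sigma^j$ by Lemma \ref{lem:growth}. Then
\begin{equation}\label{eq:Sigma}
\Sigma:=gb_1^2+\sum_{j=1}^kM_j^2\leq gb_1^2\sigma^{2k}.
\end{equation}
Let $\Phi$ be the sum of $y(u)y(v)$ over the edges $uv$ between $S$ and $T$. Multiply the eigenvalue equation at each vertex by the entry of $\bm y$ there. Summing over $T$ gives
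\[
\Phi=\lambda_2\|\bm y_T\|^2-\bm y_T^\top A\bm y_T\geq(\lambda_2-\mu)\|\bm y_T\|^2.
\]
Summing over $S$, and keeping only the edges of $G[S]$ that join a vertex to its parent, gives
\[
\Phi=\lambda_2\|\bm y_S\|^2-\bm y_S^\top A\bm y_S+a_1a_2
\leq a_1(ta_1+a_2)+\sum_{j=1}^k\big(t\,y(v_j)^2-2y(v_j)y(v_j^-)\big).
\]
Here $a_1\leq b_1$ and $ta_1+a_2=\sigma b_1-b_2\sigma^{-2}\leq\sigma b_1$. Since $y(v_j^-)=\sigma(y(v_j)-\phi(v_j))$, the $j$th summand equals
\[
\frac\sigma g\big(2g\phi(v_j)y(v_j)-y(v_j)^2\big)\leq\frac\sigma g\big(2M_jy(v_j)-y(v_j)^2\big)\leq\frac\sigma gM_j^2.
\]
Thus $\Phi\leq\sigma\Sigma/g$, and
\[
U_1\leq\Sigma+\|\bm y_T\|^2\leq\frac{\Sigma}{g}\Big(g+\frac{\sigma}{\lambda_2-\mu}\Big).
\]
Together with \eqref{eq:Sigma}, this proves \eqref{eq:norm}.

Now let $\sigma\geq2$ and $d_{k+1}\leq k$, so that $k\geq1$. We claim that $M_k\leq b_1\sigma^k/2$. This is clear if $d_k<k$. If $d_k=k$, then $v_{k-1}$ is the only vertex at distance $k-1$, and it is the parent of both $v_k$ and $v_{k+1}$. So the last part of Lemma \ref{lem:growth} applies. Hence \eqref{eq:Sigma} improves to $\Sigma\leq(g-\frac34)b_1^2\sigma^{2k}=(\frac14+\frac34\sigma^{-2})gb_1^2\sigma^{2k}$.
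\end{proof}

For $r\geq4$, put $\tau_r:=r-1-2/r$. Then $\tau_4=5/2$, and Lemma \ref{lem:constants}(1) gives $\tau_r<\sigma_r<r-1<\tau_{r+1}$.

\begin{corollary}\label{cor:norm}
Suppose that $t(\sigma)=\lambda_2$, and let $i\in\{1,2\}$.
\begin{enumerate}
\item[$(1)$] If $m\geq3$ and $\lambda_2>m-1$, then $h_i\geq m+1$ and $X_i\leq E_m(\sigma)$.
\item[$(2)$] If $r\geq4$, $\sigma\geq\tau_r$ and $H_i$ is not an $r$-kite rooted at $u_i$, then $X_i\leq\frac12E_{r-1}(\sigma)$. If also $\sigma\geq\sigma_r$, then $X_i\leq0.36E_{r-1}(\sigma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We have $h_i-1\geq\lambda_1(H_i)>m-1$. Apply Lemma \ref{lem:norm} with $\mu=m-1$.

(2) Take $i=1$. Put $\mu:=r-1-2/(r+1)$, $\delta:=t-\mu$ and $\delta':=t-r+2>\delta$. At $\sigma=\tau_r$ we have
\[
\delta=\frac1{\tau_r}-\frac2{r(r+1)}>0,\qquad\delta'=1-\frac2r+\frac1{\tau_r}<1.
\]
So $\lambda_1(H_1)>\mu$ whenever $\sigma\geq\tau_r$. Since $H_1\neq K_r$, Lemma \ref{lem:noncomplete} gives $h_1\geq r+1$. Put $k:=h_1-r\geq1$.

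If $d_{k+1}\leq k$, then Lemma \ref{lem:norm} with $m=r-1$ gives $X_1\leq(\frac14+\frac34\sigma^{-2})E_{r-1}(\sigma)$. This factor is at most $0.37$ for $\sigma\geq5/2$, and less than $0.36$ for $\sigma\geq\sigma_4$.

Otherwise, $v_j$ is the only vertex at distance $j$ from $u_1$ for each $j\leq k$. As $H_1$ is not an $r$-kite rooted at $u_1$, the last $r$ vertices $v_k,\ldots,v_{h_1-1}$ do not form a clique. Lemma \ref{lem:noncomplete} and Lemma \ref{lem:norm} with $m=r$ give
\[
X_1\leq\frac g2\,\sigma^{n-2r-2}\Big(g+\frac\sigma\delta\Big)\leq\frac{\delta'}{\sigma^2\delta}\,E_{r-1}(\sigma).
\]
The factor $\delta'/(\sigma^2\delta)$ decreases with $\sigma$. At $\sigma=\tau_4$, for $r=4$, it equals $0.48$. At $\sigma=\tau_r$, for $r\geq5$, it is less than $1/2$, because $\tau_r^2\delta>\tau_r(1-2/(r+1))\geq2.4$. For $\sigma\geq\sigma_r$ we have $\delta'\geq1$, so $\delta'/\delta\leq(r+1)/2$. Since $\sigma_r^2>3.7(r-2)$, the factor is then less than $0.34$.
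\end{proof}

\subsection{A lower bound on the gap}

The vector $|\bm y|$ satisfies the eigenvalue equation everywhere except at $u_1$ and $u_2$. We correct it on four vertices and use the result as a test vector.

\begin{proposition}\label{prop:gap}
For every $\sigma>1$ with $t(\sigma)\geq\lambda_2$, we have
\[
\frac1{\gamma_n}\leq L\Big(\sqrt{X_1X_2}+\frac{3g}\sigma\Big).
\]
\end{proposition}

\begin{proof}
Choose a neighbor $u_i'$ of $u_i$ in $H_i$. Then $u_1'u_1u_2u_2'$ is an induced path. Put $\eta:=t-t^{-1}>\sigma$. With $q:=\sigma^{-2}$, we have $\eta=\sigma(1-q^3)/(1-q^2)$, and hence
\begin{equation}\label{eq:eta}
\eta-\eta^{-1}=\frac{\sigma(1-q)(1-q^5)}{(1-q^2)(1-q^3)}=\frac{\sigma L}{g}.
\end{equation}
Let $\bm\xi$ be supported on this path, with
\[
\xi(u_1)=\frac{\eta a_2+a_1}{\eta^2-1},\qquad\xi(u_2)=\frac{\eta a_1+a_2}{\eta^2-1},\qquad\xi(u_i')=\frac{\xi(u_i)}{t}.
\]
Take $\alpha:=U_2/(U_1+U_2)$, $\beta:=1-\alpha$ and $\bm f:=\alpha\bm y_1+\beta\bm y_2+\bm\xi$.

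We first bound $Q(\bm f)$ from below. Let $\bm w$ have entry $a_2$ at $u_1$, entry $a_1$ at $u_2$, and zeros elsewhere. Then $(A-\lambda_2I)\bm y_i=\bm w$ for $i=1,2$. Also, $(tI-A)\bm\xi$ agrees with $\bm w$ on the path, so $Q(\bm\xi)\geq-\langle\bm w,\bm\xi\rangle$. Therefore
\begin{align*}
Q(\bm f)=a_1a_2+2\langle\bm w,\bm\xi\rangle+Q(\bm\xi)
&\geq a_1a_2+\langle\bm w,\bm\xi\rangle
=\frac{a_1^2+a_2^2+(\eta+\eta^{-1})a_1a_2}{\eta-\eta^{-1}}\\
&\geq\frac{a_1^2+a_2^2+ta_1a_2}{\eta-\eta^{-1}}=\frac{b_1b_2}{gL},
\end{align*}
where the last step uses \eqref{eq:eta} and $b_1b_2=g^2(a_1^2+a_2^2+ta_1a_2)/\sigma$.

We next bound $\|\bm f\|$ from above. Since $\eta>\sigma$ and $t>\sigma$, we have $\xi(u_1)\leq b_2/\sigma$ and $\xi(u_1')\leq b_2/\sigma^2$. Lemma \ref{lem:growth} then gives
\[
y(u_1)+\xi(u_1)\leq b_1,\qquad y(u_1')+\xi(u_1')\leq b_1\sigma.
\]
The symmetric bounds hold in $H_2$. So $\xi(v)(|y(v)|+\xi(v))\leq b_1b_2/\sigma$ at each of the four vertices. With $\bm f_i:=\bm y_i+\bm\xi$, it follows that $\langle\bm f_1,\bm f_2\rangle\leq4b_1b_2/\sigma$. Considering $u_1,u_1',u_2,u_2'$ in turn, we also obtain
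\[
\|\bm f_1\|^2\leq\|\bm y_1\|^2+(b_1^2-a_1^2)+\frac{2b_1b_2}{\sigma}+\frac{b_1^2}{\sigma^2}+\frac{b_1^2}{\sigma^4}\leq U_1+\frac{2b_1b_2}\sigma,
\]
and similarly for $\bm f_2$. As $\bm f=\alpha\bm f_1+\beta\bm f_2$,
\[
\|\bm f\|^2\leq\alpha^2U_1+\beta^2U_2+(2+4\alpha\beta)\frac{b_1b_2}\sigma\leq\frac{\sqrt{U_1U_2}}2+\frac{3b_1b_2}\sigma.
\]
The Rayleigh principle gives $Q(\bm f)\leq\gamma_n\|\bm f\|^2$. Since $\sqrt{X_1X_2}=g\sqrt{U_1U_2}/(2b_1b_2)$, the proposition follows.
\end{proof}

\section{Determining the structure of extremal graphs}

We now compare Proposition \ref{prop:gap} with \eqref{eq:target}.

\subsection{A comparison lemma}

The following lemma bounds $E_{r-1}$ and $E_r$ between $\sigma_r$ and $\sigma_{r+1}$. Put $\kappa_4:=1.74$, and $\kappa_r:=2.34$ for $r\geq5$.

\begin{lemma}\label{lem:compare}
Let $r\geq4$ and $n\geq2r+2$.
\begin{enumerate}
\item[$(1)$] If $\sigma_r\leq\sigma\leq r-1$, then $E_{r-1}(\sigma)\leq\kappa_re^*$.
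\item[$(2)$] If $\sigma=(r-1)^\vartheta\sigma_{r+1}^{1-\vartheta}$ with $0\leq\vartheta\leq1$, then $E_r(\sigma)\leq\big(\kappa_r/(r-1)\big)^\vartheta e^*\leq e^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\sigma=r-1$, formula \eqref{eq:Em} gives $E_{r-1}(\sigma)=\frac12g^2\sigma^{n-2r+1}=(r-1)E_r(\sigma)$. Also $E_{r-1}(\sigma_r)=e_r\leq e^*$ and $E_r(\sigma_{r+1})=e_{r+1}\leq e^*$. By Lemma \ref{lem:convex}, both parts follow once we show that $E_{r-1}(r-1)\leq\kappa_re^*$.

For $r=4$ we have $E_3(3)=\frac{81}{128}3^{n-7}$. The ratio $E_3(3)/e_4$ increases with $n$ and is $1.737\ldots$ at $n=15$. The ratio $E_3(3)/e_5$ decreases with $n$ and is $1.671\ldots$ at $n=16$. This proves the case $r=4$.

Let $r\geq5$. Both $g$ and $\sigma/(t-r+2)$ decrease for $\sigma\geq\sigma_r$, so $E_{r-1}(r-1)\leq c(\sigma_r)(r-1)^{n-2r}$. Write $r-1=\sigma_r^{1-\theta}\sigma_{r+1}^\theta$. By Lemma \ref{lem:constants}(1),
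\[
\log\frac{r-1}{\sigma_r}\leq\frac1{\sigma_r(\sigma_r+1)},\qquad\log\frac{\sigma_{r+1}}{\sigma_r}\geq\frac1{\sigma_r+1},
\]
and hence $0<\theta\leq1/\sigma_r<1/(r-1.21)$. Since $c(\sigma_{r+1})\geq c(\sigma_r)$,
\[
e^*\geq e_r^{1-\theta}e_{r+1}^\theta\geq c(\sigma_r)(r-1)^{n-2r}\sigma_{r+1}^{-2\theta}.
\]
Finally, $\sigma_{r+1}^{2\theta}\leq r^{2/(r-1.21)}\leq5^{2/3.79}<2.34$.
\end{proof}

\subsection{The extremal graph is a double kite}

\begin{theorem}\label{thm:DK}
If $n\geq11$, then $G=DK(r,n-2r)$ for some $r\geq4$.
\end{theorem}

\begin{proof}
We begin by excluding small values of $\lambda_2$.

\begin{claim}\label{claim:small}
$\lambda_2>t(5/2)=2.9$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:small}]
Suppose not. If $\lambda_2\geq t(8/5)$, choose $\sigma\in[8/5,5/2]$ with $t(\sigma)=\lambda_2$. Corollary \ref{cor:norm}(1) gives $X_i\leq E_3(\sigma)$. If $\lambda_2<t(8/5)$, choose $\sigma=8/5$. Then \eqref{eq:1.9} and Lemma \ref{lem:norm}, with $m=2$ and $\mu=1$, give
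\[
X_i\leq\frac g2\,\sigma^{n-6}\Big(g+\frac{16}9\Big)=\frac g2\,\sigma^{n-8}\Big(g+\frac{64}9\Big)=E_3(8/5).
\]
In either case, Proposition \ref{prop:gap} gives $1/\gamma_n\leq L(E_3(\sigma)+3g/\sigma)$ for some $\sigma\in[8/5,5/2]$. This function is log-convex, so it is largest at an endpoint. For $n=11$ we have the upper bounds
\[
\begin{array}{c|cccc}
\sigma&L&E_3(\sigma)&3g/\sigma&L(E_3(\sigma)+3g/\sigma)\\ \hline
8/5&1.244&29.42&3.08&40.5\\
5/2&1.031&36.91&1.43&39.6
\end{array}
\]
Hence $1/\gamma_n\leq40.5\,(5/2)^{n-11}$ for all $n\geq11$. But \eqref{eq:e4} and \eqref{eq:target} give $1/\gamma_n>41.2\,\sigma_4^{\,n-11}$, a contradiction.
\end{proof}

From now on, let $\sigma>5/2$ satisfy $t(\sigma)=\lambda_2$. Then $L\leq1.031$ and $3g/\sigma\leq1.43<0.034e^*$. Since $1.031(0.89+0.034)<1/1.04$, Proposition \ref{prop:gap} and \eqref{eq:target} imply
\begin{equation}\label{eq:0.89}
\sqrt{X_1X_2}>0.89e^*.
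\end{equation}
Choose $r\geq4$ with $\tau_r\leq\sigma\leq\tau_{r+1}$. We distinguish three cases. In the first two, $\lambda_2>r-1$, so $n\geq2r+2$ by Corollary \ref{cor:norm}(1).

\medskip
\noindent\emph{Case 1}: $\sigma_r\leq\sigma\leq r-1$.
Since $\lambda_1(H_i)\geq t(\sigma_r)$, Lemma \ref{lem:constants}(3) shows that neither $H_i$ is an $r$-kite. Corollary \ref{cor:norm}(2) and Lemma \ref{lem:compare}(1) give $X_i\leq0.36\cdot2.34e^*<0.85e^*$ for $i=1,2$. This contradicts \eqref{eq:0.89}.

\medskip
\noindent\emph{Case 2}: $r-1\leq\sigma\leq\tau_{r+1}$.
By Corollary \ref{cor:norm}(1) and Lemma \ref{lem:compare}(2),
\[
X_i\leq\Big(\frac{\kappa_r}{r-1}\Big)^\vartheta e^*,\qquad\text{where}\quad\vartheta\geq\frac{\log(\sigma_{r+1}/\tau_{r+1})}{\log(\sigma_{r+1}/(r-1))}.
\]
If $r=4$, then $\vartheta>0.22$ and $X_i\leq0.58^{0.22}e^*<0.89e^*$, which contradicts \eqref{eq:0.89}.

Let $r\geq5$. We have $r-\frac12<\sigma_{r+1}<r$ and
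\[
\sigma_{r+1}-\tau_{r+1}=\frac2{r+1}-\frac1{\sigma_{r+1}+1}\geq\frac1{r+2}.
\]
Hence $\vartheta\geq\frac{r-1}{r(r+2)}\geq\frac4{7r}$. As $\log(4/2.34)>0.53$, this gives
\[
X_i/e^*\leq\exp(-0.3/r)\leq1-0.29/r.
\]
Since $\sigma\geq r-1\geq4$, we have $L\leq1+1.1(r-1)^{-4}\leq1+0.03/r$. Also $\nu\leq2^{9-2r}\leq2.5/r$, so \eqref{eq:e4} gives $3g/\sigma\leq0.8\leq0.02\nu e^*\leq0.05e^*/r$. Proposition \ref{prop:gap} and \eqref{eq:target} now yield
\[
1\leq\Big(1+\frac{0.1}r\Big)\Big(1+\frac{0.03}r\Big)\Big(1-\frac{0.24}r\Big)<1,
\]
a contradiction.

\medskip
\noindent\emph{Case 3}: $\tau_r\leq\sigma\leq\sigma_r$.
Here $\lambda_2>r-2$, so Corollary \ref{cor:norm}(1) gives $n\geq2r$ and $X_i\leq E_{r-1}(\sigma)$. Moreover, $E_{r-1}(\sigma)\leq e^*$. For $r\geq5$ this is Lemma \ref{lem:compare}(2) with $r-1$ in place of $r$. For $r=4$ it follows from log-convexity, because $E_3(5/2)<37(5/2)^{n-11}<e_4=E_3(\sigma_4)$.

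If some $H_i$ is not an $r$-kite rooted at $u_i$, then Corollary \ref{cor:norm}(2) gives $\sqrt{X_1X_2}\leq e^*/\sqrt2$, contradicting \eqref{eq:0.89}. Thus $G$ consists of two $r$-kites whose roots are joined by an edge, that is, $G=DK(r,n-2r)$.
\end{proof}

\section{Completion of the proof}

It remains to compare the double kites with one another. Call an integer $r\in[4,n/2]$ \emph{nearly optimal} if $e_r\geq e^*-2(n-5)/3$. By \eqref{eq:e4}, a nearly optimal $r$ satisfies
\begin{equation}\label{eq:near}
e_r\geq(1-0.1\nu)e^*.
\end{equation}

\subsection{The order of the cliques}

\begin{proof}[Proof of Theorem \ref{thm:value}]
By Theorem \ref{thm:DK}, $1/\gamma_n$ is the maximum of $1/\Gamma_r$ over $4\leq r\leq n/2$, and every extremal double kite has $r\geq4$. So both inequalities follow from Corollary \ref{cor:DK}.

Put $\ell_r:=\log(\sigma_{r+1}/\sigma_r)$. By Lemma \ref{lem:constants}(2),
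\begin{equation}\label{eq:Dr}
D_r:=\log\frac{e_{r+1}}{e_r}=(n-2r+\theta_r)\ell_r-2\log\sigma_{r+1}\qquad\text{for some }\theta_r\in[0,1].
\end{equation}
If $r+2\leq n/2$, then $\ell_r\geq\ell_{r+1}\geq1/\sigma_{r+2}>2/n$, and so $D_r-D_{r+1}\geq3\ell_{r+1}>6/n$. Suppose that two nearly optimal values differ by at least $2$. By this concavity and \eqref{eq:near}, any $j$ strictly between them satisfies
\[
\log e_j>\log e^*+\log(1-0.1\nu)+3/n>\log e^*,
\]
which is impossible. Hence there is one nearly optimal value, or there are two consecutive ones.

Finally, let $r$ be nearly optimal, and note that $\ell_r=1/r+O(r^{-2})$. Either $n\leq2r+1$, or $D_r\leq O(\nu)$ by \eqref{eq:near}. In both cases \eqref{eq:Dr} gives $n\leq2r(\log r+1)+O(\log r)$. In particular, $r\geq5$ for large $n$. Then $D_{r-1}\geq-O(\nu)$, which gives the matching lower bound.
\end{proof}

\subsection{The extremal graph is unique}

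We have no lower bound on $|e_r-e_{r+1}|$ that is good enough to separate two nearly optimal values for every $n$. We therefore exclude ties algebraically. We use Kronecker's theorem \cite{Kronecker}: an algebraic integer whose conjugates all lie in $[-2,2]$ equals $\zeta+\zeta^{-1}$ for some root of unity $\zeta$. Its use for graphs with few eigenvalues above $2$ is standard in the theory of Salem graphs; see McKee and Smyth \cite{MS}.

\begin{lemma}\label{lem:degree}
Let $r\geq5$ and $s=n-2r\geq0$. For $i=1,2$, every conjugate of $\lambda_i(DK(r,s))$ other than itself lies in $[-2,2]$. The degree of $\lambda_1(DK(r,s))$ over $\mathbb Q$ is $\lfloor(s+5)/2\rfloor$.
\end{lemma}

\begin{proof}
The symmetric vectors and the antisymmetric vectors form two invariant subspaces defined over $\mathbb Q$. By Lemmas \ref{lem:small} and \ref{lem:DK}, each carries exactly one eigenvalue outside $(-2,2]$. This proves the first assertion.

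The classes $\{w_j,w_{s+1-j}\}$, together with the class of all vertices off the path, form an equitable partition with $\lfloor(s+5)/2\rfloor$ parts. Its quotient matrix is an integer tridiagonal matrix with positive entries next to the diagonal. So its eigenvalues are simple, and only $\lambda_1$ lies outside $(-2,2]$. Suppose that its characteristic polynomial is reducible. Then, by Kronecker's theorem, it has an eigenvalue $\zeta+\zeta^{-1}$ with $\zeta\neq-1$ a root of unity.

Working outward from the center, the eigenvalue equations at the vertices $w_j$ determine the corresponding eigenvector up to a scalar. The vector $\bm z^+(\zeta)$ of Section \ref{sec:DK} is nonzero, is constant on each class, and satisfies these equations. So it is the eigenvector, and \eqref{eq:DK} holds with the plus sign:
\[
\zeta^{s+5}+1=(r-2)\,\zeta(\zeta+1)(\zeta^{s+2}+1).
\]
Thus $(\zeta^{s+5}+1)/(r-2)$ is an algebraic integer whose conjugates all have modulus at most $2/3$, and so it is zero. It follows that $\zeta^{s+5}=\zeta^{s+2}=-1$. Then $\zeta^3=1$, but no power of a cube root of unity is $-1$. Hence the characteristic polynomial is irreducible.
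\end{proof}

\begin{proposition}\label{prop:unique}
For $n\geq11$, exactly one value of $r$ satisfies $\Gamma_r=\gamma_n$.
\end{proposition}

\begin{proof}
Suppose not. By Theorems \ref{thm:DK} and \ref{thm:value}, we have $\Gamma_r=\Gamma_{r+1}$ for some $r\geq4$ such that $r$ and $r+1$ are both nearly optimal. By \eqref{eq:near},
\begin{equation}\label{eq:tie}
1-0.1\nu\leq e_{r+1}/e_r\leq(1-0.1\nu)^{-1}.
\end{equation}
For fixed $r$, this ratio increases with $n$. The ratio $e_5/e_4$ is $0.82\ldots$ at $n=15$ and $1.14\ldots$ at $n=16$, so $r\neq4$. The ratio $e_6/e_5$ is $0.92\ldots$ at $n=22$ and $1.18\ldots$ at $n=23$. Since $r=5$ would require $n\geq12$ and hence $\nu\leq1/2$, we also have $r\neq5$.

Thus $r\geq6$. Put $s:=n-2r$. If $s\leq11$, then \eqref{eq:Dr} gives $e_{r+1}/e_r\leq(\sigma_7/\sigma_6)^{10}\sigma_6^{-2}<0.4$, contradicting \eqref{eq:tie}. So $s\geq12$. Let $\alpha_1>\alpha_2$ be the two largest eigenvalues of $DK(r,s)$, and let $\beta_1>\beta_2$ be those of $DK(r+1,s-2)$. Then $\beta_1>r$, $\beta_2\leq r+1$, and
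\begin{equation}\label{eq:relation}
\alpha_1+\beta_2=\alpha_2+\beta_1.
\end{equation}

Let $F:=\mathbb Q(\beta_1)$. By Lemma \ref{lem:degree}, $F$ has degree $\lfloor(s+3)/2\rfloor$, which is less than the degree of $\alpha_1$. Hence $\alpha_1\notin F$.

We claim that $\beta_2\notin F$ as well. Otherwise $\beta_1-\beta_2$ is a nonzero algebraic integer in $F$. By Lemma \ref{lem:DK}, it equals $\Gamma_{r+1}\leq1.13/e_{r+1}<(r-1)^{2-s}$. There are at most $(s+1)/2$ embeddings of $F$ other than the identity. Each sends $\beta_1$ into $[-2,2]$ and $\beta_2$ into $[-2,r+1]$. Since $r+3\leq(r-1)^{3/2}$, the norm of $\beta_1-\beta_2$ has absolute value less than
\[
(r-1)^{2-s}(r+3)^{(s+1)/2}\leq(r-1)^{(11-s)/4}<1.
\]
This is impossible, and the claim follows.

Take a finite Galois extension of $F$ containing $\alpha_1,\alpha_2,\beta_2$. In its Galois group over $F$, the stabilizers of $\alpha_1$ and $\beta_2$ are proper subgroups. A group is not the union of two proper subgroups, so some automorphism $\pi$ fixes $\beta_1$ and moves both $\alpha_1$ and $\beta_2$. Applying $\pi$ to \eqref{eq:relation} and using Lemma \ref{lem:degree}, we obtain
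\[
4\geq\pi(\alpha_1)+\pi(\beta_2)=\pi(\alpha_2)+\beta_1>r-2\geq4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq11$, combine Theorem \ref{thm:DK} with Proposition \ref{prop:unique}. For $4\leq n\leq10$, the extremal graphs are double kites by Stani\'c's verification \cite{Stanic}. There is only one double kite of each of the orders $4$ and $5$. For the other orders, the gaps of $DK(r,n-2r)$ are as follows, rounded to four decimals.
\[
\begin{array}{c|ccccc}
&n=6&n=7&n=8&n=9&n=10\\ \hline
r=2&0.5550&0.4335&0.3473&0.2841&0.2365\\
r=3&0.6822&0.3429&0.1879&0.1083&0.0644\\
r=4&&&0.5115&0.1774&0.0640\\
r=5&&&&&0.4076
\end{array}
\]
Each column has a unique minimum.
\end{proof}

\begin{remark}
The ratios computed in the proof of Proposition \ref{prop:unique}, together with the concavity of $\log e_r$, show that the extremal graph is $DK(4,n-8)$ for $11\leq n\leq15$ and $DK(5,n-10)$ for $16\leq n\leq22$. We do not know whether two values of $r$ are ever nearly optimal for the same $n$. If they are, the extremal one is found by comparing the roots of \eqref{eq:DK} for these two values.
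\end{remark}

\end{document}
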